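# Canonical functions and generic embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find the exact consistency strength of the statement that the constant function $\omega_1$ is a canonical function. In particular, it can hold in a generic extension of $L$. We also show, assuming CH, that the nonstationary ideal on $\omega_1$ can be made precipitous without collapsing cardinals if and only if $\omega_1$ is the critical point of a generic elementary embedding into a transitive class.

## Introduction

Compare functions from $\omega_1$ into the ordinals modulo the closed unbounded (club) filter. The *canonical functions* $f_0<f_1<\cdots$ arise by taking least strict upper bounds for as long as these exist. Thus $f_\alpha>f_\beta$ for all $\beta<\alpha$, and $f_\alpha\le h$ for every $h$ with this property. The first $\aleph_2$ of them always exist [5]. Jech and Shelah [11] showed that over a model of CH, with no large cardinals, one can force any prescribed number of them to exist; all their functions have countable values. At the other extreme, all canonical functions exist in the model of [9], and this requires a measurable cardinal in an inner model.

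Between these lies the statement, singled out in Remark 3 of [11], that the sequence reaches the constant function $\omega_1$. A lower bound for its strength is noted there, by reference to [10]. We determine the strength exactly.

Let $\kappa$ be inaccessible. An ordinal $\alpha>\kappa$ is a *target* of $\kappa$ if there is a transitive set $N$ of height $\alpha$, closed under $\kappa$-sequences, with the following property. In some generic extension one can assign to each ground model set $A\subseteq V_\kappa$ a set $A^*\subseteq N$ so that
$$(V_\kappa,\in,A)_A\prec (N,\in,A^*)_A .$$

**THEOREM 1.**

(a) *If $\alpha$ is a target of $\kappa$, then there is a generic extension, preserving all cardinals $\ge\kappa$, in which $\kappa=\omega_1$, CH holds, and the constant function $\omega_1$ is the $\alpha$th canonical function.*

(b) *If the constant function $\omega_1$ is the $\alpha$th canonical function, then in $L$ the ordinal $\omega_1^V$ is inaccessible and $\alpha$ is a target of it.*

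*Hence "the constant function $\omega_1$ is canonical" is equiconsistent with "some inaccessible cardinal has a target".*

The construction for (a) applies to arbitrary generic embeddings. A *generic embedding* is a forcing $Q$ together with a name for an elementary embedding $j:V\to M$. The model $M$ may be ill-founded, and we identify its well-founded part with a transitive class. The embedding is *well-founded through $\theta$* if $j(\theta)$ is forced to lie in that part, and *well-founded through $\infty$* if $M$ is forced to be well-founded. Let NS denote the nonstationary ideal on $\omega_1$.

**THEOREM 2.** *Let $\kappa=\kappa^{<\kappa}$ be uncountable and let $\kappa\le\theta\le\infty$. The following are equivalent.*

(a) *Some generic embedding with critical point $\kappa$ is well-founded through $\theta$.*

(b) *There is a generic extension, preserving all cardinals $\ge\kappa$, in which $\kappa=\omega_1$, CH holds, and every generic ultrapower by NS is well-founded through $\theta$.*

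**Remarks**

1. If some generic extension contains an elementary map $V_{\kappa+1}\to V_{\alpha+1}$, between ranks of the ground model and with critical point $\kappa$, then $\alpha$ is a target of $\kappa$. Such cardinals exist below any remarkable cardinal and are compatible with $V=L$; see [8]. So the constant function $\omega_1$ can be canonical without $0^\#$.

2. By Theorem 1, every pair $(\omega_1,\alpha)$ that occurs in an outer model of $L$ already occurs in a set generic extension of $L$. One can also have $2^{\aleph_1}=\aleph_2$, since collapsing $2^{\aleph_1}$ onto $\aleph_2$ adds no $\omega_1$-sequences.

3. Take $\kappa=\omega_1$ and $\theta=\infty$ in Theorem 2. Under CH, any precipitous ideal on $\omega_1$, normal or not, yields a cardinal preserving extension in which NS is precipitous. So does any precipitous tower with critical point $\omega_1$. The constructions in [9] and [4] collapse large cardinals.

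4. Generic embeddings into transitive models were studied by Donder and Levinski [2] under the name semi-precipitousness. Gitik and Magidor [7], and Ferber and Gitik [3], obtained partially well-founded ultrapowers by specially constructed ideals, the latter in extensions of $L$. Our forcing combines the generic functions of [11] with the method of [9], where master conditions determine which sets are to be destroyed. The coding of a generic filter in the proof of Theorem 2 is related to ideas of Gitik [6].

5. We do not obtain the stronger statement that every function from $\omega_1$ to $\omega_1$ is bounded on a club by one of the first $\aleph_2$ canonical functions. That statement is equiconsistent with an inaccessible limit of measurable cardinals [1], [13]. We leave open the strength of "the constant function $\omega_2$ is canonical".

All generic embeddings below are well-founded through their critical point $\kappa$. We may replace $M$ by its elementary submodel $\{j(F)(a):F\in V,\ \operatorname{dom}F=\kappa,\ a<j(\kappa)\}$. Then $j$ is determined by a set, so the statements above are first order.

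Two facts are used repeatedly. Every subset $A$ of $\kappa$ from $V$ belongs to $M$, since $A=j(A)\cap\kappa$. And if $\langle u_\xi:\xi<\kappa\rangle\in V$, then $\langle j(u_\xi):\xi<\kappa\rangle\in M$.

## Preparation of the embedding

**Lemma 1.** *If $\alpha$ is a target of $\kappa$, there is a generic embedding with critical point $\kappa$ such that*

(1) *$j(\kappa)=\alpha$, and $M$ contains every $\kappa$-sequence of ordinals below $\alpha$ that lies in the ground model.*

*Proof.* Work in an extension containing the assignment $A\mapsto A^*$, and form the usual extender ultrapower. Its elements are classes $[F,a]$, where $F\in V$ is a function on $V_\kappa$ and $a\in N$. We put $[F,a]\in[F',a']$ if
$$(a,a')\in\{(u,u'):F(u)\in F'(u')\}^*,$$
and define equality likewise. Łoś's theorem holds, so the constant functions give an elementary embedding $j$.

If $F:V_\kappa\to V_\kappa$ then $[F,a]=[\mathrm{id},F^*(a)]$. Hence $a\mapsto[\mathrm{id},a]$ identifies $N$ with $j(V_\kappa)$, and $j$ is the identity on $V_\kappa$. Now (1) follows from the closure of $N$. $\square$

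Call a generic embedding with critical point $\kappa$ *rich* if it is forced that, for every $z\subseteq\kappa$ in $M$, the model $M$ contains a real that is Cohen generic over $V[z]$.

**Lemma 2.** *Let $\kappa=\kappa^{<\kappa}$ be the critical point of a generic embedding $j$, and let $K$ be generic for $\mathrm{Col}(\omega,{<}\kappa)$. In $V[K]$ we have $\kappa=\omega_1$ and CH, and $j$ extends to a rich generic embedding of $V[K]$ whose target model has the same ordinals. If $j$ satisfies (1), so does the extension.*

*Proof.* The first assertions are standard. Over $V[K]$, force with $Q$ to get a filter $g$, and then with $\mathrm{Col}(\omega,[\kappa,j(\kappa)))$. This extends $K$ to a filter $K^*$ on $\mathrm{Col}(\omega,{<}j(\kappa))$ that is generic over $V[g]$, and hence over $M$. So $j$ extends to a map $V[K]\to M[K^*]$.

Let $z\subseteq\kappa$ be in $M[K^*]$. By the chain condition in $M$, we have $z\in M[K^*|\beta]$ for some $\beta$ with $\kappa<\beta<j(\kappa)$. Thus $V[K][z]\subseteq V[g][K^*|\beta]$. The $\beta$th coordinate of $K^*$ gives a Cohen real over the latter model, and this real lies in $M[K^*]$.

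Finally, a $\kappa$-sequence of ordinals below $\alpha$ in $V[K]$ has a name coded by such a sequence in $V$. If (1) holds, the name is in $M$, so its value is in $M[K^*]$. $\square$

## Construction of the model

In this section CH holds, $\kappa=\omega_1$, and $Q$ adds a rich generic embedding $j:V\to M$ with critical point $\kappa$. We are also given a set $B$ and, for each $b\in B$, a $Q$-name for an ordinal $v_b<j(\kappa)$. We assume that $Q$ forces

(2) if $\langle b_\xi:\xi<\kappa\rangle\in V$ is a sequence in $B$, then $\langle v_{b_\xi}:\xi<\kappa\rangle\in M$.

The forcing $P$ adds functions $f_b:\omega_1\to\omega_1$ for $b\in B$. It also destroys every set whose image under $j$ must omit $\kappa$ once $j(f_b)(\kappa)$ is prescribed to be $v_b$. The two theorems will come from two choices of the values $v_b$.

**Definition of $P$**

The set $\Lambda=\bigcup_{\zeta<\omega_2}\Lambda_\zeta$ of coordinates is built in $\omega_2$ rounds, with $\Lambda_0=B$ and unions at limit rounds. A coordinate $\nu$ introduced in round $\zeta+1$ comes with a set $x_\nu\subseteq\Lambda_\zeta$ and a name $\dot S_\nu$ for a subset of $\omega_1$.

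A *support* is a set $x\subseteq\Lambda$ of size at most $\aleph_1$ such that $x_\nu\subseteq x$ for all $\nu\in x-B$. Each $x_\nu$ will be a support. We write $P_x$ for the set of conditions with domain included in $x$.

A *condition* is a function $p$ on a countable subset of $\Lambda$ such that

(a) for $b\in B\cap\operatorname{dom}p$, $p(b)$ is a function from a countable ordinal into $\omega_1$;

(b) for $\nu\in\operatorname{dom}p-B$, $p(\nu)$ is a closed bounded subset of $\omega_1$, and $p|x_\nu$ is a condition that forces in $P_{x_\nu}$ that $p(\nu)\cap\dot S_\nu=\emptyset$.

Conditions are strengthened by enlarging the domain and end-extending the entries. A generic filter gives sets $f_b$ and $C_\nu$, the unions of the entries at $b$ and at $\nu$. Clearly each $f_b$ is total.

Let $x$ be a support. In $V^Q$, call $r\in j(P_x)$ a *master condition on $x$* if

(i) there is a $V$-generic filter $G_r\subseteq P_x$ such that $r\le j(p)$ for all $p\in G_r$;

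(ii) $r(j(b))(\kappa)=v_b$ for all $b\in x\cap B$.

Then $G_r=\{p\in P_x:r\le j(p)\}$, because a condition outside $G_r$ is incompatible with a member of $G_r$. Every extension of $r$ in $j(P_x)$ is again a master condition on $x$.

A nice $P_x$-name $\dot S$ for a subset of $\omega_1$ is *null on $x$* if $Q$ forces that every master condition on $x$ forces $\kappa\notin j(\dot S)$. Here the inner forcing relation is that of $j(P_x)$ in $M$.

In round $\zeta+1$ we introduce one coordinate $\nu$ for each pair $(x,\dot S)$ such that $x\subseteq\Lambda_\zeta$ is a support and $\dot S$ is null on $x$. We put $x_\nu=x$ and $\dot S_\nu=\dot S$. This completes the recursive definition.

Every support is included in some $\Lambda_\zeta$, so every null name is listed. Every subset of $\Lambda$ of size at most $\aleph_1$ is included in a support. By CH, $|P_x|\le\aleph_1$ for each support $x$.

**Lemma 3.** *For each support $x$, the map $p\mapsto p|x$ is a projection onto $P_x$, so $P_x$ is a complete subforcing of $P$. Moreover $P$ is $\aleph_2$-c.c.*

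*Proof.* Clearly $p|x$ is a condition. Let $s\le p|x$ be in $P_x$, and put $p'=s\cup p|(\Lambda-x)$. We check (b) for $p'$ by induction on the round of $\nu$. If $\nu\in x$, then $p'|x_\nu=s|x_\nu$. If $\nu\notin x$, then $p'|x_\nu$ is a condition by the induction hypothesis, and it extends $p|x_\nu$. So $p'$ is a common extension of $s$ and $p$.

The same induction shows that the union of two conditions that agree on their common domain is a condition. The chain condition now follows from CH and the $\Delta$-system lemma. $\square$

In particular, every subset of $\omega_1$ in $V^P$, and every ordinal function on $\omega_1$ there, has a nice $P_x$-name for some support $x$. If $x\subseteq y$ are supports and $r$ is a master condition on $y$, then $r|j(x)$ is one on $x$. The next lemma goes in the other direction.

**Lemma 4.** *Let $x\subseteq y$ be supports. In $V^Q$, let $r$ be a master condition on $x$, and let $p\in P_y$ satisfy $p|x\in G_r$. Then there is a master condition $r'\le j(p)$ on $y$ with $r'|j(x)=r$. Moreover $\kappa\in r'(j(\nu))$ for all $\nu\in y-(x\cup B)$.*

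*Proof.* Fix in $V$ an enumeration $F:\kappa\to P_y$. We use it to regard subsets of $P_y$, and the order of $P_y$, as subsets of $\kappa$ and $\kappa^2$. In this sense $G_r\in M$, since $F(\xi)\in G_r$ if and only if $F(\xi)\in P_x$ and $r\le j(F)(\xi)$. Choose $z\subseteq\kappa$ in $M$ that codes $G_r$ together with a bijection between $\omega$ and $\kappa$.

The quotient $\{s\in P_y:s|x\in G_r\}$ is a countable forcing in both $V[z]$ and $M$. By richness, $M$ has a Cohen real over $V[z]$. Reading this real as a list of attempts to strengthen $p$, we get in $M$ a filter $G$ on the quotient that contains $p$ and is generic over $V[z]$. So $G$ is $V$-generic for $P_y$, and $G\cap P_x=G_r$.

Let $f_b$ and $C_\nu$ be the sets determined by $G$. Define $r'$ by adding to $r$ the entries
$$r'(j(b))=f_b\cup\{(\kappa,v_b)\}\qquad\text{for } b\in (y-x)\cap B,$$
$$r'(j(\nu))=C_\nu\cup\{\kappa\}\qquad\text{for } \nu\in y-(x\cup B).$$
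By (2) and the choice of $G$, we have $r'\in M$. Its domain is countable in $M$, because $\kappa<\omega_1^M$. It satisfies (a) and (ii), and it extends $j(s)$ entry by entry for each $s\in G$.

It remains to check (b) in $M$. At coordinates in $j(x)$ it is inherited from $r$. For the coordinates $j(\nu)$ with $\nu\in y-(x\cup B)$, we argue by induction on the round of $\nu$ in $V$.

By the induction hypothesis, $r'|j(x_\nu)$ is a condition. It is therefore a master condition on $x_\nu$, with filter $G\cap P_{x_\nu}$. Since $\dot S_\nu$ is null, it forces $\kappa\notin j(\dot S_\nu)$. If $\xi\in C_\nu$, then $\xi\in s(\nu)$ for some $s\in G$, and $r'|j(x_\nu)$ extends $j(s|x_\nu)$. So it also forces $\xi\notin j(\dot S_\nu)$.

We must still see that $C_\nu\cup\{\kappa\}$ is closed. Let $s\in G$ and $\eta<\kappa$. The condition $r'|j(x_\nu)$ shows in $M$ that some extension of $j(s|x_\nu)$ forces some countable ordinal above $\eta$ out of $j(\dot S_\nu)$. By elementarity the same is true of $s|x_\nu$ and $\dot S_\nu$. Taking $\eta$ above $s(\nu)$ and using Lemma 3, we find extensions of $s$ in $P_y$ whose entries at $\nu$ reach arbitrarily high. By genericity, $C_\nu$ is unbounded in $\kappa$. Being a union of end-extending closed sets, it is also closed in $\kappa$. $\square$

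**Corollary.** *$P$ adds no countable sequences of ordinals, and so it preserves cardinals and CH. Each $C_\nu$ is forced to be a club disjoint from $\dot S_\nu$.*

*Proof.* Let $p\in P$, let $A_n$ $(n<\omega)$ be maximal antichains, and let $\nu\in\Lambda-B$. Take a support $y\ni\nu$ such that $P_y$ contains $p$ and includes every $A_n$. Lemma 4, with $x=\emptyset$, gives a master condition $r\le j(p)$ on $y$ with $\kappa\in r(j(\nu))$. For each $n$ it extends $j(s)$ for some $s\in A_n$.

By elementarity, for each $\eta<\omega_1$ some extension of $p$ lies below a member of every $A_n$ and has an entry at $\nu$ that reaches beyond $\eta$. The Corollary follows from this and Lemma 3. $\square$

We can now say exactly which sets are stationary in the extension.

**Lemma 5.** *Let $x$ be a support, $p\in P_x$, and $\dot S$ a nice $P_x$-name for a subset of $\omega_1$. Then $p$ forces in $P$ that $\dot S$ is nonstationary if and only if $Q$ forces that no master condition $r\le j(p)$ on $x$ forces $\kappa\in j(\dot S)$.*

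*Proof.* Assume the second statement. Let $\dot S'$ be a nice name for the set that equals $\dot S$ if $p$ is in the generic filter and is empty otherwise. A master condition on $x$ either extends $j(p)$ or is incompatible with it, so $\dot S'$ is null on $x$. It is therefore some $\dot S_\nu$, and the Corollary applies.

Conversely, let $\dot C$ be a nice $P_y$-name for a club, where $y\supseteq x$ is a support, and suppose $p\Vdash\dot C\cap\dot S=\emptyset$. Suppose also that a master condition $r\le j(p)$ on $x$ forces $\kappa\in j(\dot S)$. Extend it to a master condition $r'$ on $y$.

For each $\eta<\kappa$, some member of $G_{r'}$ forces a particular ordinal between $\eta$ and $\kappa$ into $\dot C$. Hence $r'$ forces that $\kappa$ is a limit point of $j(\dot C)$. So it forces $\kappa\in j(\dot C)\cap j(\dot S)$, a contradiction. $\square$

## The constant function

We prove Theorem 1(a). By Lemmas 1 and 2 we may assume that CH holds, that $\kappa=\omega_1$, and that $j$ is rich and satisfies (1). Let $B=\alpha$ and $v_i=i$ for $i<\alpha$. Then (2) follows from (1). Force with $P$.

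If $i<k<\alpha$, the name for $\{\xi:f_i(\xi)\ge f_k(\xi)\}$ is null on $\{i,k\}$, by (ii). Hence $f_i<f_k$. We claim that the extension satisfies

(3) for every stationary $S$ and every $g:\omega_1\to\omega_1$, there is an $i<\alpha$ such that $\{\xi\in S:g(\xi)=f_i(\xi)\}$ is stationary.

Let $p$ force that $\dot S$ is stationary, and let $x$ be a support for $p$, $\dot S$ and $\dot g$. By Lemma 5, in some extension by $Q$ there is a master condition $r\le j(p)$ on $x$ that forces $\kappa\in j(\dot S)$. We may assume that it also forces $j(\dot g)(\kappa)=i$ for some $i<j(\kappa)=\alpha$.

Extend $r$ to a master condition on $x\cup\{i\}$. This condition forces $\kappa\in j(\dot T)$, where $\dot T$ names $\{\xi\in \dot S:\dot g(\xi)=\dot f_i(\xi)\}$. By Lemma 5, some extension of $p$ forces that $\dot T$ is stationary. This proves (3).

Let $f_\alpha$ be the constant function $\omega_1$. Suppose that $i\le\alpha$, that $h>f_k$ for all $k<i$, and that $S=\{\xi:h(\xi)<f_i(\xi)\}$ is stationary. The values of $h$ on $S$ are countable, so by (3) it agrees with some $f_k$, $k<\alpha$, on a stationary subset of $S$. On that subset $f_k<f_i$, so $k<i$. This contradicts $h>f_k$. Thus $f_i$ is the $i$th canonical function for every $i\le\alpha$. $\square$

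## Well-founded ultrapowers

We prove Theorem 2. For (b)$\Rightarrow$(a), restrict the generic ultrapower embedding to $V$.

Assume (a). By Lemma 2 we may assume that CH holds, that $\kappa=\omega_1$, and that $j$ is rich. Let $Q_0$ be the forcing that adds $j$, and fix an ordinal $\rho$ that is forced to be at least $j(\kappa)$. This time the functions $f_b$ will record conditions of $Q_0$.

Let $B=Q_0\times\rho\times\omega_2$. Let $Q_1$ consist of the finite sequences of elements of $B$ whose third coordinates increase, ordered by end-extension. Put $Q=Q_0\times Q_1$; the embedding $j$ depends only on the first factor. For $b=(q,a,\eta)$, let $v_b=a+1$ if

- $b$ occurs in the $Q_1$-generic sequence,
- $q$ is in the $Q_0$-generic filter, and
- $a<j(\kappa)$.

Otherwise let $v_b=0$.

The third coordinates of the generic sequence are cofinal in $\omega_2^V$. So a subset of $B$ of size $\aleph_1$ in $V$ contains only finitely many $b$ with $v_b\ne0$, and (2) follows.

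Let $G$ be generic for the resulting $P$. In $V[G]$, say that a set $T\subseteq\omega_1$ *settles* an ordinal function $g$ *at* the ordinal $\beta$ if there are a support $x$, nice $P_x$-names $\dot T,\dot g$ for $T,g$, and a condition $p\in G\cap P_x$, such that $Q$ forces

(4) every master condition $r\le j(p)$ on $x$ that forces $\kappa\in j(\dot T)$ also forces $j(\dot g)(\kappa)=\beta$.

By Lemma 3, (4) remains true if $x$ is enlarged.

**Lemma 6.** *The following hold in $V[G]$.*

(a) *Suppose $T_0$ settles $g_0$ at $\beta_0$ and $T_1$ settles $g_1$ at $\beta_1$. If $S=\{\xi\in T_0\cap T_1:g_0(\xi)<g_1(\xi)\}$ is stationary, then $\beta_0<\beta_1$.*

(b) *Suppose $j$ is well-founded through the ordinal $\tau$. If $S$ is stationary and $g:\omega_1\to\tau$, then some stationary $T\subseteq S$ settles $g$ at some ordinal.*

*Proof.* (a) Take a common support, and a condition $p\in G$ that witnesses both instances of (4) and forces that $\dot S$ is stationary. By Lemma 5, in some extension by $Q$ a master condition below $j(p)$ forces $\kappa\in j(\dot S)$. It then forces
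$$\beta_0=j(\dot g_0)(\kappa)<j(\dot g_1)(\kappa)=\beta_1.$$

(b) Let $p$ force that $\dot S$ is stationary. Let $x$ be a support for $p$, $\dot S$ and $\dot g$, and let $F:\omega_1\to P_x$ be onto. By Lemma 5 and the assumption on $\tau$, there are ordinals $a,\beta$ and a condition $(q,c)\in Q$ that forces the following: $a<j(\kappa)$, and $r=j(F)(a)$ is a master condition on $x$, below $j(p)$, that forces $\kappa\in j(\dot S)$ and $j(\dot g)(\kappa)=\beta$.

The statement

(5) $a<j(\kappa)$, and $j(F)(a)$ forces $j(\dot g)(\kappa)=\beta$

concerns $j$ alone, so $q$ forces it in $Q_0$.

Choose $\eta$ above the third coordinates that occur in $c$, and let $b=(q,a,\eta)$. Let $\dot T$ be a nice name, on the support $y=x\cup\{b\}$, for
$$\{\xi\in\dot S:\ \dot f_b(\xi)=a'+1\text{ for some }a'\text{ with }F(a')\in\dot G\}.$$
The condition $(q,c^\frown b)$ forces $v_b=a+1$. Below it, any master condition on $y$ that extends $r$ forces $\kappa\in j(\dot T)$, and such a master condition exists by Lemma 4. By Lemma 5, some $p'\le p$ forces that $\dot T$ is stationary.

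Now take any extension by $Q$ and any master condition $r'$ on $y$ that forces $\kappa\in j(\dot T)$. By (ii) we have $v_b\neq0$. Hence $v_b=a+1$ and $q$ is in the $Q_0$-generic filter, so (5) holds. Also $r'$ forces $j(F)(a)$ into the generic filter, so it forces $j(\dot g)(\kappa)=\beta$. Thus (4) holds, and $p'$ forces that $\dot T$ settles $\dot g$ at $\beta$. $\square$

Let $U$ be generic over $V[G]$ for the forcing with stationary sets. Let $\tau=\theta$, or let $\tau$ be any ordinal if $\theta=\infty$. By Lemma 6(b), each $g:\omega_1\to\tau$ in $V[G]$ is settled by some member of $U$, at an ordinal $\beta(g)$. By Lemma 6(a), $g_0<_Ug_1$ implies $\beta(g_0)<\beta(g_1)$. So the ultrapower is well-founded through $\tau$. This proves Theorem 2. $\square$

## The lower bound

It remains to prove Theorem 1(b). The main point is that $L_\alpha$ is closed under constructible $\kappa$-sequences, although $\alpha$ need not be a cardinal of $L$.

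We use the following facts from Jensen's fine structure [12]. Definability allows parameters, $\rho_n$ is the $n$th projectum of $J_\gamma$, and $\rho_0=\gamma$.

(F1) Let $n\ge1$. There is a $\Sigma_n(J_\gamma)$ map from a subset of $\omega\rho_n$ onto $J_\gamma$. If some $\Sigma_n(J_\gamma)$ subset of $\mu$ is not in $J_\gamma$, then $\omega\rho_n\le\mu$.

(F2) For each $n\ge0$ there is an amenable structure $(J_{\rho_n},A_n)$ whose $\Sigma_1$ relations are exactly the $\Sigma_{n+1}(J_\gamma)$ relations on $J_{\rho_n}$.

(F3) If $\mu$ is an uncountable cardinal of $J_\gamma$, then every bounded subset of $\mu\times\mu$ in $J_\gamma$ belongs to $J_\mu$.

**Lemma 7.** *Assume $V=L$. Let $\kappa$ be an infinite cardinal, and suppose that $L_\alpha\models\mathrm{ZFC}$ and $\operatorname{cf}\alpha>\kappa$. Suppose that some $\kappa$-sequence of ordinals below $\alpha$ is not in $L_\alpha$. Then there are $\mu<\alpha$ and a well-founded relation $R$ on $\mu$, of height at least $\alpha$, that is the union of $\kappa$ elements of $L_\alpha$.*

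*Proof.* Call a $\kappa$-sequence of ordinals below $\alpha$ *new* if it is not in $L_\alpha=J_\alpha$. Take the lexicographically least $(\gamma,n)$, with $\gamma\ge\alpha$, such that some new sequence is $\Sigma_{n+1}(J_\gamma)$. Then no new sequence belongs to $J_\gamma$, and if $n\ge1$ none is $\Sigma_n(J_\gamma)$.

Let $\mu$ be least such that some new $e:\kappa\to\mu$ is $\Sigma_{n+1}(J_\gamma)$, and fix such an $e$. Since $\operatorname{cf}\alpha>\kappa$, we have $\mu<\alpha$. Since $\alpha\ge\kappa^+$, we have $\mu>\kappa$.

Suppose that $h$ maps a subset of some $\mu'<\mu$ onto $\mu$, and that either $h\in J_\gamma$, or $n\geq1$ and $h$ is $\Sigma_n(J_\gamma)$. Let $e'(\xi)$ be the least $\zeta$ with $h(\zeta)=e(\xi)$. Then $e'$ is $\Sigma_{n+1}(J_\gamma)$, so $e'\in L_\alpha$ by the choice of $\mu$. But then $e=h\circ e'$ belongs to $J_\gamma$ or is $\Sigma_n(J_\gamma)$, which is impossible.

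It follows that $\mu$ is a cardinal of $J_\gamma$ and, by (F1), that $\mu\le\omega\rho_n$. By the choice of $\mu$, the range of $e$ is unbounded in $\mu$.

By (F2), $e$ is $\Sigma_1$ over $(J_{\rho_n},A_n)$. Write $J_{\rho_n}$ as the union of Jensen's auxiliary sets $S_\eta$, $\eta<\omega\rho_n$. For $\xi<\kappa$, let $\eta_\xi$ be least such that $S_{\eta_\xi}$ contains the pair $(\xi,e(\xi))$ and a witness for its membership in $e$. If the $\eta_\xi$ were bounded, amenability would give $e\in J_{\rho_n}$. So they are cofinal in $\omega\rho_n$.

Since $e\notin J_\gamma$, (F1) gives a $\Sigma_{n+1}(J_\gamma)$ map $h$ from a subset of $\mu$ onto $J_\gamma$. Let
$$R=\{(\zeta,\zeta'):h(\zeta)\text{ and }h(\zeta')\text{ are ordinals and }h(\zeta)<h(\zeta')\}.$$
This relation is well-founded, has height at least $\alpha$, and is $\Sigma_1$ over $(J_{\rho_n},A_n)$.

For $\xi,\xi'<\kappa$, let $R_{\xi,\xi'}$ be the set of pairs in $e(\xi')\times e(\xi')$ whose membership in $R$ has a witness in $S_{\eta_\xi}$. By amenability $R_{\xi,\xi'}\in J_\gamma$, so by (F3) it lies in $J_\mu\subseteq L_\alpha$. The union of these sets is $R$. $\square$

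Now let $\kappa=\omega_1$, and suppose that the canonical functions $f_i$ $(i\le\alpha)$ exist, with $f_\alpha$ the constant function $\kappa$. Let $U$ be generic for the forcing with stationary sets, and let $j:V\to M$ be the ultrapower.

By induction, $f_i$ represents $i$. Indeed, suppose $h<f_i$ everywhere on a stationary set $S$. Then $h\le f_k$ on a stationary subset of $S$ for some $k<i$. For otherwise the function equal to $h$ on $S$ and to $f_i$ elsewhere would contradict the minimality of $f_i$. So by genericity, every element of $M$ below $[f_i]$ is at most some $[f_k]$ with $k<i$.

Thus $j(\kappa)=\alpha=\omega_1^M$ and $j(L_\kappa)=L_\alpha$. In particular $L_\kappa\prec L_\alpha$. If $\kappa$ were the successor of a cardinal $\lambda$ in $L$, then $\lambda$ would be the largest cardinal of $L_\alpha$, which is absurd. So $\kappa$ is inaccessible in $L$, and $L_\alpha\models\mathrm{ZFC}$.

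Every $e:\kappa\to\alpha$ in $V$ belongs to $M$, since it is represented by
$$\delta\mapsto\langle f_{e(\xi)}(\delta):\xi<\delta\rangle .$$
As $\kappa$ is countable in $M$, each such $e$ is bounded. Hence $\operatorname{cf}\alpha>\kappa$. There is a bijection between $\alpha$ and $L_\alpha$ definable over $L_\alpha$, so $M$ also contains every $\kappa$-sequence from $V$ of elements of $L_\alpha$.

Suppose that $L_\alpha$ is not closed under $\kappa$-sequences in $L$. Lemma 7, applied in $L$, gives a relation $R$, and $R\in M$ by the last paragraph. In $M$ this is a countable well-founded relation, so its height is less than $\omega_1^M=\alpha$. This is a contradiction.

Finally, the assignment $A^*=j(A)$, for constructible $A\subseteq L_\kappa$, satisfies
$$(L_\kappa,\in,A)_A\prec(L_\alpha,\in,A^*)_A .$$
Let $H$ be $\mathrm{Col}(\omega,\alpha)$-generic over $V[U]$. Since $(\kappa^+)^L\le\alpha$, both $L_\alpha$ and the family of these sets $A$ are countable in $L[H]$. The existence of such an assignment is then a $\Sigma^1_1$ statement about a real of $L[H]$. It holds in $V[U][H]$, and therefore in $L[H]$. So $\alpha$ is a target of $\kappa$ in $L$, with $N=L_\alpha$. $\square$
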